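\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[A short proof of stability for exogenous chemotaxis]{A short proof of asymptotic stability for exogenous chemotaxis systems with physical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Wang proved that the steady state of the one-dimensional chemotaxis-consumption system with zero-flux and Dirichlet boundary conditions is exponentially stable, and obtained a similar result for a non-diffusing signal. We give short proofs of both theorems under weaker hypotheses, by using the sign of the cell density. When the signal diffuses, this sign closes the lowest-order energy estimate on its own, so only the $H^{-1}\times L^2$ norm of the perturbation has to be small. When it does not diffuse, a linear ordinary differential equation gives pointwise decay of the signal for data of any size. In both cases the higher derivatives are then bounded by Gronwall's inequality, with no smallness condition.
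\end{abstract}

\maketitle

\section{Introduction}

Many bacteria swim towards higher concentrations of oxygen or nutrient. This movement is called exogenous chemotaxis when the attractant comes from the environment and is used up by the cells. Keller and Segel \cite{KS} modelled it in order to explain the travelling bands observed by Adler \cite{Adler}. With linear sensitivity and linear consumption, the cell density $u$ and the signal concentration $v$ obey
\begin{equation}\label{multi}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=D\Delta v-uv .
\end{equation}
In a drop of water exposed to air, cells cannot cross the surface, and the oxygen concentration there is prescribed \cite{Tuval}. This leads to the conditions $\partial_\nu u-u\partial_\nu v=0$ and $v=v_*>0$ on the boundary.

Under these conditions the steady states are not constant. Lee, Wang and Yang \cite{LWY} proved that there is exactly one for each mass. Hong and Wang \cite{HW} established its stability on an interval, for every $D>0$, by energy estimates for the anti-derivative of the density. Li and Li \cite{LL} treated general domains by spectral estimates and linearized stability; as summarized in \cite{CLS}, their results concern $W^{1,p}$ perturbations and cover large $D$, small $D$, and $v_*\le1$. Related energy methods have been developed for logarithmic sensitivity \cite{CLW,CLWY} and for signal-dependent motility \cite{CLS}. The case $D=0$ is also treated in \cite{HW}, for small data. It belongs to a family of angiogenesis models with an older large-data theory \cite{FFH,CPZ}, and global classical solutions on an interval for large, smooth, compatible data are obtained in \cite{CHW}.

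We return to the setting of \cite{HW}. On $\I=(0,1)$ we study
\begin{equation}\label{model}
\begin{cases}
u_t=(u_x-uv_x)_x,\\
v_t=Dv_{xx}-uv,\\
(u,v)(x,0)=(u_0,v_0)(x),
\end{cases}
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
(u_x-uv_x)|_{x=0,1}=0,\qquad\text{and, if }D>0,\qquad v|_{x=0,1}=v_* .
\end{equation}
The mass $M=\int_\I u\dd x$ is conserved, and we assume $M>0$. For $D>0$ the steady state solves
\begin{equation}\label{stat}
\bar u_x=\bar u\bar v_x,\qquad D\bar v_{xx}=\bar u\bar v,\qquad \bar v|_{x=0,1}=v_*,\qquad \int_\I\bar u\dd x=M,
\end{equation}
and for $D=0$ it is $(\bar u,\bar v)=(M,0)$. Our aim is to prove the two stability theorems of \cite{HW} by a much shorter argument, which also includes local existence. Apart from the existence of $(\bar u,\bar v)$, we quote only textbook facts about Sobolev spaces and the linear heat equation.

\medskip
{\bf Sketch of proof ideas.} From \cite{HW} we take the unknowns $\varphi=\int_0^x(u-\bar u)\dd y$ and $\psi=v-\bar v$, and the energy $\int_\I(\varphi^2/\bar u+\psi^2/\bar v)\dd x$, in whose derivative the linear coupling terms cancel. One cubic term in that derivative requires $\|\varphi\|_{L^\infty}$ to be small. In \cite{HW} this comes from an $H^1$ estimate, which in turn needs an $H^2$ bound. The three levels are therefore closed together under a two-parameter \emph{a priori} assumption, and most of the work lies in recovering that assumption.

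We observe that $u\ge0$ means $\varphi_x\ge-\max\bar u$, and that this alone gives $\|\varphi\|_{L^\infty}^3\le C\|\varphi\|_{L^2}^2$. The lowest-order estimate then closes by itself. The higher derivatives need only be bounded, not small, and Gronwall's inequality bounds them. Interpolation under a one-sided bound is a familiar device in conservation laws \cite{NT} and in optimal transport \cite{BJR}.

For $D=0$ we write $v=v_0e^{-U}$ with $U=\int_0^tu\dd\tau$, a classical way to remove the second equation (cf.\ \cite{LS,HW}). The difference $U_x-\varphi$ solves a linear ordinary differential equation in $t$. Because $u\ge0$, this equation is damped and its source is integrable in time. It follows that $U-Mt$ is bounded, whatever the size of the data. In view of \cite{FFH,CPZ,CHW}, what we offer in this case is the short argument; we claim no priority for large-data results as such.

\medskip
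Section \ref{sec:main} contains the statements. Section \ref{sec:pos} treats $D>0$, and Section \ref{sec:zero} treats $D=0$.

\section{Statement of main results}\label{sec:main}

Function spaces are taken over $\I$, and $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms of $L^2$ and $L^\infty$. The norm of a pair is the Euclidean combination of the norms of its components. The positive constants $c,C$ are independent of time. Unless we say otherwise, they may depend on the initial data.

A \emph{solution} of \eqref{model}--\eqref{bc} on $[0,T]$ is a pair with
\[
u\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad v\in C([0,T];H^2),
\]
and with $v\in L^2(0,T;H^3)$ if $D>0$, which satisfies \eqref{model} in the sense of distributions and \eqref{bc} for almost every $t$. Then $u_t,v_t\in L^2(0,T;L^2)$, and the equations hold almost everywhere. A global solution is a solution on every $[0,T]$.

\begin{proposition}[{\cite[Theorem 2.1]{LWY}}]\label{prop:stat}
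For all $D,M,v_*>0$, problem \eqref{stat} has a unique classical solution $(\bar u,\bar v)\in C^1(\bar\I)\cap C^\infty(\I)$, and $\bar u,\bar v>0$ on $\bar\I$.
\end{proposition}

By \eqref{stat}, the functions $\bar u$ and $\bar v$ are smooth up to the boundary.

\begin{theorem}\label{thm:pos}
Let $D,M,v_*>0$. There are $\delta_0,\alpha>0$, depending only on $D,M,v_*$, with the following property. Let $u_0\in H^1$ and $v_0\in H^2$ be nonnegative, with $\int_\I u_0\dd x=M$ and $v_0(0)=v_0(1)=v_*$, and put $\varphi_0(x)=\int_0^x(u_0-\bar u)\dd y$. If
\begin{equation}\label{small}
\|\varphi_0\|^2+\|v_0-\bar v\|^2\le\delta_0,
\end{equation}
then \eqref{model}--\eqref{bc} has a unique global solution. It satisfies
\begin{gather*}
u-\bar u\in C([0,\infty);H^1)\cap L^2(0,\infty;H^2),\\
v-\bar v\in C([0,\infty);H^2)\cap L^2(0,\infty;H^3),\\
\|(u-\bar u,v-\bar v)(\cdot,t)\|_\infty\le Ce^{-\alpha t}\qquad(t\ge0).
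\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:zero}
Let $D=0$, and let $u_0\in H^1$ and $v_0\in H^2$ be nonnegative, with $M=\int_\I u_0\dd x>0$. Then \eqref{model}--\eqref{bc} has a unique global solution. With $\alpha_0=\frac14\min\{1,M\}$, it satisfies
\begin{gather*}
u-M\in C([0,\infty);H^1)\cap L^2(0,\infty;H^2),\qquad v\in C([0,\infty);H^2),\\
\|(u-M,v)(\cdot,t)\|_\infty\le Ce^{-\alpha_0t}\qquad(t\ge0).
\end{gather*}
\end{theorem}

\begin{remark}
These results contain Theorems 2.1 and 2.2 of \cite{HW}. The first of those has $\|\varphi_0\|_{H^1}$ in place of $\|\varphi_0\|$ in \eqref{small}, and the second assumes that $(\varphi_0,v_0)$ is small in $H^1$. In both proofs in \cite{HW}, the threshold depends on $H^2$ norms of the data. We have made two conventions explicit. The boundary values of $v_0$ for $D>0$ are forced by \eqref{bc} and the continuity of $v$. Square integrability over $(0,\infty)$ refers to the perturbation, as it must because the mass is conserved.
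\end{remark}

\section{Asymptotic stability for the case \texorpdfstring{$D>0$}{D>0}}\label{sec:pos}

We begin with some elementary tools. If $z\in H^2\cap H_0^1$, then each component of $z$ and of $z_x$ has a zero. Hence
\begin{gather}
\|z\|\le\|z\|_\infty\le\|z_x\|\le\|z_x\|_\infty\le\|z_{xx}\|,\label{poinc}\\
\|z_x\|_\infty^4\le4\|z_x\|^2\|z_{xx}\|^2\le4\|z\|\|z_{xx}\|^3.\label{interp}
\end{gather}
The first two inequalities in \eqref{poinc} need only $z\in H^1_0$.

\begin{lemma}\label{lem:oneside}
If $\varphi\in H_0^1$ and $\varphi_x\ge-K$ with $K\ge0$, then $\|\varphi\|_\infty^3\le3K\|\varphi\|^2$.
\end{lemma}

\begin{proof}
For every $x\in\I$,
\[
-3K\|\varphi\|^2\le3\int_0^x\varphi^2\varphi_y\dd y=\varphi(x)^3=-3\int_x^1\varphi^2\varphi_y\dd y\le3K\|\varphi\|^2.\qedhere
\]
\end{proof}

Next let $\Lambda$ be a positive constant or a positive diagonal matrix, and consider
\begin{equation}\label{heat}
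z_t-\Lambda z_{xx}=F,\qquad z|_{x=0,1}=0,\qquad z(0)=z_0\in H^2\cap H_0^1 .
\end{equation}
We use the spaces
\begin{align*}
\A_T&=C([0,T];H^1)\cap H^1(0,T;L^2),\\
\Z_T&=C([0,T];H^2)\cap L^2(0,T;H^3)\cap H^1(0,T;H_0^1),
\end{align*}
with the norms
\begin{align*}
\|F\|_{\A_T}&=\sup_{[0,T]}\|F\|_{H^1}+\|F_t\|_{L^2(0,T;L^2)},\\
\|z\|_{\Z_T}&=\sup_{[0,T]}\|z\|_{H^2}+\|(z_{xxx},z_{xt})\|_{L^2(0,T;L^2)}.
\end{align*}
Since $H^1$ is an algebra embedded in $L^\infty$, the space $\A_T$ is a Banach algebra. The maps $z\mapsto z$ and $z\mapsto z_x$ are bounded from $\Z_T$ to $\A_T$. The constants in both statements are independent of $T$.

Let $F\in\A_T$. By \cite[\S7.1.3, Theorem 5, and \S5.9.2, Theorem 3]{Evans}, problem \eqref{heat} has a unique weak solution, and
\[
z_t\in C([0,T];L^2)\cap L^2(0,T;H_0^1),\qquad z_{tt}\in L^2(0,T;H^{-1}).
\]
Since $\Lambda z_{xx}=z_t-F$, it follows that $z\in\Z_T$. Squaring the equation, and testing its time derivative with $z_t$, we get
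\begin{gather}
\ddt\|\Lambda^{1/2}z_x\|^2+\|z_t\|^2+\|\Lambda z_{xx}\|^2=\|F\|^2,\label{id1}\\
\frac12\ddt\|z_t\|^2+\|\Lambda^{1/2}z_{xt}\|^2=\int_\I F_t\cdot z_t\dd x.\label{id2}
\end{gather}
Identity \eqref{id2} bounds $\sup\|z_t\|+\|z_{xt}\|_{L^2(0,T;L^2)}$ by $C(\|z_t(0)\|+\int_0^T\|F_t\|\dd t)$. Also $\sup\|F\|\le\|F(0)\|+\int_0^T\|F_t\|\dd t$. Using $\Lambda z_{xx}=z_t-F$ again, we obtain, with $C$ depending only on $\Lambda$,
\begin{equation}\label{lin}
\|z\|_{\Z_T}\le C\big(\|z_0\|_{H^2}+\|F(0)\|+T^{1/2}\|F\|_{\A_T}\big).
\end{equation}

All our higher-order bounds come from the next lemma. From now on, $L^pH^k$ stands for $L^p(0,T_*;H^k)$.

\begin{lemma}\label{lem:gronwall}
Let $0<T_*\le\infty$, let $F\in\A_T$ for all $T<T_*$, and let $z$ solve \eqref{heat}. Let $m_1,m_2\in L^1(0,T_*)$ be nonnegative.
\begin{enumerate}
\item[(i)] If $\|F\|^2\le m_1(1+\|z_x\|^2)$, then $z_x\in L^\infty L^2$ and $z_t,z_{xx},F\in L^2L^2$.
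\item[(ii)] If, in addition, $\|F_t\|\le C(1+\|z_{xx}\|)\|z_{xt}\|+m_2$, then $z\in L^\infty H^2$ and $z_{xt}\in L^2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Gronwall's inequality applied to \eqref{id1}. For (ii), put $y=\|z_t\|^2+\|F\|^2$, which is integrable by (i). From \eqref{id2} we have $\frac12y'+c\|z_{xt}\|^2\le\|F_t\|\sqrt{2y}$. By Young's inequality,
\[
y'+c\|z_{xt}\|^2\le C(1+\|z_{xx}\|^2)y+Cm_2\sqrt y\le C\big(y+\|z_{xx}\|^2+m_2\big)(1+y).
\]
The factor in front of $1+y$ is integrable, so $y$ is bounded and $z_{xt}\in L^2L^2$. Finally, $\|\Lambda z_{xx}\|^2\le2y$.
\end{proof}

\subsection{\emph{A priori} estimates}

Let $D>0$, and let the data be as in Theorem \ref{thm:pos}. Set
\[
\varphi=\int_0^x(u-\bar u)\dd y,\qquad\psi=v-\bar v,\qquad z=(\varphi,\psi).
\]
The zero-flux condition gives $\varphi_t=u_x-uv_x$ and $\varphi|_{x=0,1}=0$. By \eqref{stat}, $z$ therefore solves \eqref{heat} with $\Lambda=\operatorname{diag}(1,D)$ and $F=F(z)=(f,g)$, where
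\begin{equation}\label{fg}
f=-\bar u\psi_x-\bar v_x\varphi_x-\psi_x\varphi_x,\qquad g=-\bar u\psi-\bar v\varphi_x-\psi\varphi_x .
\end{equation}
Solutions of \eqref{model}--\eqref{bc} on $[0,T]$ correspond exactly to solutions $z\in\Z_T$ of this problem. In the converse direction, the zero-flux condition is the statement that $\varphi_t\in H_0^1$.

\begin{proposition}[Local existence]\label{prop:local}
There is a unique solution on a maximal interval $[0,T_*)$, and $u\ge0$ there. If $\|u\|_{H^1}+\|v\|_{H^2}$ is bounded on $[0,T_*)$, then $T_*=\infty$.
\end{proposition}

\begin{proof}
The function $F(z)$ is a polynomial in $z$ and $z_x$ with smooth coefficients. Thus $F:\Z_T\to\A_T$ is bounded and Lipschitz on bounded sets, uniformly for $T\le1$, and $F(z)(0)$ is determined by $z(0)$. Send $z$ to the solution of \eqref{heat} with right-hand side $F(z)$. By \eqref{lin}, this map is a contraction of
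\[
\{z\in\Z_T:\ z(0)=z_0,\ \|z\|_{\Z_T}\le R\}
\]
if $R$ is large and then $T$ is small. Both choices depend only on a bound for $\|u_0\|_{H^1}+\|v_0\|_{H^2}$. Any two solutions lie in such a set for some $R$, so they agree for a short time. Restarting at later times gives uniqueness and the continuation criterion.

Testing the first equation of \eqref{model} with $n=\min\{u,0\}$ gives
\[
\frac12\ddt\|n\|^2=-\|n_x\|^2+\int_\I nv_xn_x\dd x\le\frac14\|v_x\|_\infty^2\|n\|^2 .
\]
Since $n(0)=0$, we conclude that $n\equiv0$.
\end{proof}

The following estimate is the only place where smallness is used.

\begin{lemma}\label{lem:energy}
There are $\delta_0,\alpha_1>0$, depending only on $D,M,v_*$, such that \eqref{small} implies $z_x\in L^2L^2$ and $\|z(t)\|^2\le Ce^{-\alpha_1t}$ on $[0,T_*)$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $D,M,v_*$. Since $\bar u_x=\bar u\bar v_x$, we have $\varphi_{xx}-\bar v_x\varphi_x=\bar u(\varphi_x/\bar u)_x$. Put $h=\psi/\bar v$. Since $D\bar v_{xx}=\bar u\bar v$,
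\[
D\int_\I\psi_xh_x\dd x=D\int_\I(\bar vh_x^2+\bar v_xhh_x)\dd x=\int_\I\Big(D\bar vh_x^2-\frac12\bar u\bar vh^2\Big)\dd x .
\]
Test the equation for $\varphi$ with $\varphi/\bar u$, test the equation for $\psi$ with $h$, and add. The coupling terms give $-\int_\I(\varphi\psi)_x\dd x=0$. Hence $E=\int_\I(\varphi^2/\bar u+\psi^2/\bar v)\dd x$ satisfies
\[
\frac12E'+\int_\I\Big(\frac{\varphi_x^2}{\bar u}+D\bar vh_x^2+\frac12\bar u\bar vh^2\Big)\dd x
=-\int_\I\varphi_x\Big(\frac{\varphi\psi_x}{\bar u}+\frac{\psi^2}{\bar v}\Big)\dd x .
\]
The integral on the left is at least $\beta\|z_x\|^2$ for some $\beta>0$, because $\psi_x=\bar vh_x+\bar v_xh$. By \eqref{poinc}, the right-hand side is at most $C(\|\varphi\|_\infty+\|\psi\|)\|z_x\|^2$. Now $\varphi_x=u-\bar u\ge-\max\bar u$, so Lemma \ref{lem:oneside} gives $\|\varphi\|_\infty\le CE^{1/3}$. We arrive at the closed inequality
\begin{equation}\label{closed}
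E'+2\beta\|z_x\|^2\le C_0\big(E^{1/3}+E^{1/2}\big)\|z_x\|^2 .
\end{equation}
Choose $\varepsilon>0$ with $C_0(\varepsilon^{1/3}+\varepsilon^{1/2})\le\beta$, and choose $\delta_0$ so that \eqref{small} implies $E(0)<\varepsilon$. By \eqref{closed}, $E$ does not increase as long as $E\le\varepsilon$, so it never reaches $\varepsilon$. Therefore $E'+\beta\|z_x\|^2\le0$ on $[0,T_*)$. Both claims follow, since $c\|z\|^2\le E\le C\|z_x\|^2$.
\end{proof}

\begin{lemma}\label{lem:high}
If $z_x\in L^2L^2$, then $z\in L^\infty H^2\cap L^2H^3$.
\end{lemma}

\begin{proof}
By \eqref{fg} and \eqref{poinc}, $\|g\|\le C\|z_x\|(1+\|\psi_x\|)$. So Lemma \ref{lem:gronwall}(i) applies to the equation for $\psi$ alone, with $m_1=C\|z_x\|^2$, and gives $\psi_{xx}\in L^2L^2$. Next,
\[
\|F\|\le C\|z_x\|+2\|\psi_{xx}\|\|z_x\|,
\]
so part (i) applies to $z$, with $m_1=C(\|z_x\|^2+\|\psi_{xx}\|^2)$. Finally,
\[
F_t=-(u\psi_{xt}+v_x\varphi_{xt},\ u\psi_t+v\varphi_{xt}),
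\]
and \eqref{poinc} gives $\|F_t\|\le C(1+\|z_{xx}\|)\|z_{xt}\|$. By part (ii), $z\in L^\infty H^2$ and $z_{xt}\in L^2L^2$. Then $\|F\|_{H^1}\le C\|z_{xx}\|$ by \eqref{fg}, and so $\Lambda z_{xxx}=z_{xt}-F_x\in L^2L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

Take $\delta_0$ from Lemma \ref{lem:energy}. Lemma \ref{lem:high} then gives $z\in L^\infty H^2\cap L^2H^3$, and $T_*=\infty$ by Proposition \ref{prop:local}. This proves the stated regularity, because $(u-\bar u,v-\bar v)=(\varphi_x,\psi)$. By \eqref{poinc} and \eqref{interp},
\[
\|(u-\bar u,v-\bar v)\|_\infty^4\le\|z_x\|_\infty^4\le4\|z\|\|z_{xx}\|^3\le Ce^{-\alpha_1t/2}.
\]
The theorem follows with $\alpha=\alpha_1/8$.\hfill$\square$

\section{Asymptotic stability for the case \texorpdfstring{$D=0$}{D=0}}\label{sec:zero}

Here pointwise bounds take the place of Lemma \ref{lem:energy}. The data are as in Theorem \ref{thm:zero}.

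\subsection{\emph{A priori} estimates}

Set
\[
\varphi=\int_0^x(u-M)\dd y,\qquad U=\int_0^tu\dd\tau .
\]
The second equation of \eqref{model} gives
\begin{equation}\label{vformula}
v=v_0e^{-U},\qquad v_x=e^{-U}(v_{0x}-v_0U_x).
\end{equation}
As before, $\varphi_t=u_x-uv_x$. Solutions of \eqref{model}--\eqref{bc} thus correspond exactly to solutions $\varphi\in\Z_T$ of \eqref{heat} with $\Lambda=1$ and $F=-uv_x$, where $u=M+\varphi_x$ and $v$ is given by \eqref{vformula}.

\begin{proposition}[Local existence]\label{prop:local0}
The conclusions of Proposition \ref{prop:local} hold for $D=0$.
\end{proposition}

\begin{proof}
For $T\le1$, the affine maps sending $\varphi$ to $u$, to $U$ and to $U_x=\int_0^t\varphi_{xx}\dd\tau$ are bounded from $\Z_T$ to $\A_T$, uniformly in $T$. Also $v_0,v_{0x}\in\A_T$. Since $\A_T$ is a Banach algebra, \eqref{vformula} shows that $F:\Z_T\to\A_T$ is bounded and Lipschitz on bounded sets, with constants controlled by $M$ and $\|v_0\|_{H^2}$. Moreover $F(0)=-u_0v_{0x}$ whenever $\varphi$ takes the given initial value. The proof of Proposition \ref{prop:local} now applies unchanged.
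\end{proof}

\begin{lemma}\label{lem:ode}
On $\bar\I\times[0,T_*)$ we have $|U_x|+|U-Mt|\le C$. Consequently,
\begin{equation}\label{vdecay}
\|e^{-U}\|_{H^1}+\|v\|_\infty+\|v_x\|_\infty\le Ce^{-Mt}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u\ge0$ has mass $M$, we have $|\varphi|\le M$. Put $p=U_x-\varphi$. Then $p_t=u_x-\varphi_t=uv_x$, and \eqref{vformula} turns this into
\begin{equation}\label{ode}
p_t+uv\,p=ue^{-U}(v_{0x}-v_0\varphi).
\end{equation}
All terms are continuous in $(x,t)$, so \eqref{ode} is a linear ordinary differential equation for each $x$. Let $K=\|v_{0x}\|_\infty+M\|v_0\|_\infty$. Since $uv\ge0$, $|p(x,0)|\le M$ and $u=U_t\geq 0$,
\[
|p|\le M+K\int_0^tU_\tau e^{-U}\dd\tau\le M+K .
\]
Thus $|U_x|\le2M+K$. The mean of $U$ over $\I$ is $Mt$, so $|U-Mt|\le2M+K$ as well. Now \eqref{vdecay} follows from \eqref{vformula}.
\end{proof}

\begin{lemma}\label{lem:high0}
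We have $\varphi\in L^\infty H^2\cap L^2H^3$, and $\|v\|_{H^2}+\|F\|_{H^1}\le Ce^{-Mt}$ on $[0,T_*)$.
\end{lemma}

\begin{proof}
By \eqref{vdecay}, $\|F\|\le Ce^{-Mt}(1+\|\varphi_x\|)$, so Lemma \ref{lem:gronwall}(i) gives $\varphi_{xx}\in L^2L^2$. Next, $F_t=-v_x\varphi_{xt}+u(uv)_x$ and $\|u\|_{H^1}\le C(1+\|\varphi_{xx}\|)$. Hence
\[
\|F_t\|\le C\|\varphi_{xt}\|+Ce^{-Mt}(1+\|\varphi_{xx}\|^2),
\]
and the last term is integrable. By Lemma \ref{lem:gronwall}(ii), $\varphi\in L^\infty H^2$ and $\varphi_{xt}\in L^2L^2$.

In particular, $u$ and $\varphi$ are bounded in the algebra $H^1$. From \eqref{ode}, $v=v_0e^{-U}$ and \eqref{vdecay} we get
\[
\|p_t\|_{H^1}\le Ce^{-Mt}(1+\|p\|_{H^1}).
\]
By Gronwall's inequality, $p$ is bounded in $H^1$, and so is $U_x=p+\varphi$. Then \eqref{vformula} gives $\|v\|_{H^2}\le Ce^{-Mt}$. It follows that $\|F\|_{H^1}\le Ce^{-Mt}$ and $\varphi_{xxx}=\varphi_{xt}-F_x\in L^2L^2$.
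\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Lemma \ref{lem:high0} and Proposition \ref{prop:local0} give $T_*=\infty$, the stated regularity, and the decay of $v$. By \eqref{id1} and \eqref{poinc},
\[
\ddt\|\varphi_x\|^2+\|\varphi_x\|^2\le\|F\|^2\le Ce^{-2Mt}.
\]
Since $4\alpha_0=\min\{1,M\}$, this yields $\|\varphi_x\|^2\le Ce^{-4\alpha_0t}$. By \eqref{interp},
\[
\|u-M\|_\infty^4\le4\|\varphi_x\|^2\|\varphi_{xx}\|^2\le Ce^{-4\alpha_0t},
\]
which completes the proof.\hfill$\square$

\end{document}
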